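\documentclass[10pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt\bigskip}

\begin{document}

\title{A short proof that triangle-free subcubic graphs have fractional chromatic number at most $20/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fractional chromatic number $\chi_f(G)$ of a graph $G$ is the least ratio $a/b$ for which the vertices can be given $b$ colors each, out of $a$ colors, with no color shared by adjacent vertices.
Liu proved that $\chi_f(G) \leq 43/15 \approx 2.867$ for every triangle-free graph $G$ of maximum degree at most three.
Dvo\v{r}\'{a}k, Sereni and Volec obtained the optimal bound $14/5$.
Both proofs rest on long case analyses.
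We give a short, self-contained proof of Liu's theorem in the slightly stronger form $\chi_f(G) \leq 20/7 \approx 2.857$.
\end{abstract}

\section{Introduction}

An {\it $(a:b)$-coloring} of a graph $G$ is a list of $a$ independent sets, repetitions allowed, that covers every vertex exactly $b$ times.
The {\it fractional chromatic number} $\chi_f(G)$ is the infimum of the ratios $a/b$ for which such a list exists.
A set drawn at random from the list contains each vertex with probability $b/a$, so bounding $\chi_f(G)$ amounts to finding a random independent set that favors every vertex enough.

Graphs of maximum degree at most three are called {\it subcubic}.
By a theorem of Staton \cite{s}, a triangle-free subcubic graph on $n$ vertices has an independent set of size at least $5n/14$, and an example of Fajtlowicz \cite{f} attains this value.
Heckman and Thomas \cite{ht} conjectured the fractional version, that $\chi_f(G) \leq 14/5$ for all such graphs $G$.
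The bounds $3-3/64$, $3-3/43$ and $32/11$ were obtained in turn by Hatami and Zhu \cite{hz}, Lu and Peng \cite{lp}, and Ferguson, Kaiser and Kr\'{a}l' \cite{fkk}.
They were followed by the theorem that concerns us here.

\begin{theorem}[Liu \cite{l}] \label{liu}
If $G$ is triangle-free and subcubic, then $\chi_f(G) \leq 43/15$.
\end{theorem}

Liu's proof builds a special proper $3$-coloring and then solves list coloring problems on the subgraphs induced by two color classes.
Two other proofs are known to us, and both give more.
Dvo\v{r}\'{a}k, Sereni and Volec \cite{dsv} settled the conjecture through a long sequence of reducible configurations.
Dvo\v{r}\'{a}k, Lidick\'{y} and Postle \cite{dlp} proved with computer assistance that $\chi_f(G) \leq 11/4$ for all but two connected triangle-free subcubic graphs.

Our purpose is a short proof.
Since $20/7 = 43/15 - 1/105$, Theorem \ref{liu} is contained in the following.

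\begin{theorem} \label{main}
If $G$ is triangle-free and subcubic, then $\chi_f(G) \leq 20/7$.
\end{theorem}

The closest earlier argument is that of \cite{dsv}, and we take three ideas from it.
The first, which goes back to \cite{ht}, is to demand more of vertices of small degree.
The second is to limit these demands on $5$-cycles; our condition (A3) plays the role of the ``nails'' of \cite{dsv}.
The third is to delete the closed neighborhood of a vertex and average over all vertices, as Shearer \cite{sh} did for the independence number.
In \cite{dsv} and \cite{dlp}, this averaging is applied only after the minimum counterexample has been shown to be cubic and of girth at least five, and reaching that point takes most of the work.
We avoid that work in two ways.
We remove $4$-cycles in a separate induction that has no exceptional graphs, and we average with the vertices of degree two still present.
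No result from the cited papers is used in the proof.

\section{Outline of the proof and notation}

The proof consists of two inductions.
The outer one shows that the vertices of degree $1$, $2$ and $3$ can be included with probabilities $1/2$, $2/5$ and $7/20$.
With these values, any $4$-cycle can be deleted and then restored by one coin toss.
(Tossing a coin along a cycle and discarding vertices to resolve conflicts is a familiar device; see \cite{kkv}.)
This leaves the graphs of girth at least five.

The inner induction treats those graphs, and raises $2/5$ to $5/12$ as far as the $5$-cycles allow.
We put a random vertex $v$ in the independent set, delete its neighbors, and color the rest by induction.
The neighbors of $v$ lose, but the vertices at distance two from $v$ have smaller degree and therefore gain.
In units of $1/60$, the losses and gains of a vertex in a cubic graph cancel exactly:
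$$(60-21) - 3 \cdot 21 + 6 \cdot (25-21) = 0.$$
A vertex of degree two that lies on no $5$-cycle is handled by attaching a leaf to it and allowing $v$ to be that leaf.
One that lies on a $5$-cycle needs a small local adjustment.

Section 3 states the lemma for girth five and derives Theorem \ref{main} from it.
Section 4 records two properties of a minimum counterexample to the lemma, and Section 5 carries out the averaging.
Section 6 contains some remarks.

Graphs are finite and simple, and forests have infinite girth.
A {\it $k$-vertex} is a vertex of degree $k$ in the graph named $G$, even when we view it in a subgraph or supergraph.
A {\it leaf} of a graph is a vertex of degree one in that graph.
A {\it clique} is a possibly empty set of pairwise adjacent vertices.

A {\it demand} on $G$ is a function $f:V(G) \rightarrow [0,60]$.
An {\it $f$-coloring} is a random independent set $I$ with $\Pr(u \in I) \geq f(u)/60$ for every vertex $u$.
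By discarding $u$ from $I$ at random, we can lower $\Pr(u \in I)$ to any smaller value without affecting other vertices.
We call this {\it thinning}.

\section{Proof of Theorem \ref{main}}

A demand $f$ on a subcubic graph is {\it admissible} if the following hold.
\begin{enumerate}
	\item[(A1)] $f(u)+f(w) \leq 60$ for every edge $uw$.
	\item[(A2)] If $u$ lies on a cycle, then $f(u) \leq 25$; if $u$ also has degree three, then $f(u) \leq 21$.
	\item[(A3)] The sum of $f$ over any $5$-cycle is at most $120$.
\end{enumerate}
The next lemma is proved in Sections 4 and 5.

\begin{lemma} \label{girth five}
If $G$ is a subcubic graph of girth at least five and $f$ is an admissible demand on $G$, then $G$ has an $f$-coloring.
\end{lemma}

For a subcubic graph $G$, let $h_G(u)$ be $60$, $30$, $24$ or $21$ according as $u$ has degree $0$, $1$, $2$ or $3$ in $G$.

\begin{theorem} \label{strong main}
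Every triangle-free subcubic graph $G$ has an $h_G$-coloring.
\end{theorem}

\begin{pf}
We use induction on $\lvert V(G) \rvert$.
The demand $h_G$ is admissible, so by Lemma \ref{girth five} we may assume that $G$ has a $4$-cycle $C$.
Let $S_1$ and $S_2$ be the two pairs of opposite vertices of $C$, and let $G'=G-V(C)$.
As $G$ is triangle-free, $S_1$ and $S_2$ are independent, and no vertex of $G'$ has neighbors in both.
Let $I$ be an $h_{G'}$-coloring of $G'$.

For $i=1,2$, form an independent set $I_i$ as follows.
First thin $I$ so that each vertex with a neighbor in $S_i$ is present with probability exactly $18/60$.
Then add every vertex of $S_i$ that has no neighbor in the thinned set.
Let $J$ be $I_1$ or $I_2$, as decided by an independent fair coin.

A $3$-vertex of $C$ has one neighbor in $G'$, so it is in $J$ with probability $\frac12 \cdot \frac{42}{60} = \frac{21}{60}$.
A $2$-vertex of $C$ is in $J$ with probability $\frac12$.
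A vertex of $G'$ with no neighbor in $C$ keeps its probability and its demand.
Any other vertex $u$ of $G'$ is thinned for only one value of $i$, so
$$60 \Pr(u \in J) \geq \tfrac12 \bigl(18+h_{G'}(u)\bigr).$$
Such a vertex has smaller degree in $G'$ than in $G$.
So the right side is at least $21$, $24$ or $39$ when $u$ is a $3$-, $2$- or $1$-vertex, respectively.
Thus $J$ is an $h_G$-coloring.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}:}
By Theorem \ref{strong main} and thinning, some distribution on the independent sets of $G$ includes each vertex with probability exactly $7/20$.
Such distributions form a rational polytope, so one of them is rational.
Clearing denominators gives a $(20t:7t)$-coloring for some positive integer $t$.
$\Box$

\section{Structure of a minimum counterexample}

In this section and the next, $G$ and $f$ form a counterexample to Lemma \ref{girth five} with $\lvert V(G) \rvert$ minimum.
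The first lemma is the usual gluing along a clique, which is also used in \cite{l}.

\begin{lemma} \label{clique cut}
$G-Q$ is connected for every clique $Q$, and $G$ is $2$-connected.
\end{lemma}

\begin{pf}
Suppose that $G-Q$ is disconnected.
Then $G$ is the union of two proper induced subgraphs $G_1$ and $G_2$ whose vertex sets meet in $Q$.
The restriction of $f$ to $G_i$ is admissible, so $G_i$ has an $f$-coloring $I_i$.
Thin both so that every demand is met exactly.
The sets $I_1 \cap Q$ and $I_2 \cap Q$ have at most one element each, and hence they have the same distribution.
So we can couple $I_1$ and $I_2$ to agree on $Q$.
Then $I_1 \cup I_2$ is an $f$-coloring of $G$, a contradiction.

Graphs with at most two vertices have $f$-colorings by (A1), so $G$ is $2$-connected.
\end{pf}

\begin{lemma} \label{five cycles}
Every $5$-cycle of $G$ contains two non-adjacent $3$-vertices.
\end{lemma}

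\begin{pf}
Suppose first that $G$ is itself a $5$-cycle $u_1u_2u_3u_4u_5$.
By (A2) and (A3), we may increase $f$ until its values, still at most $25$, sum to $120$.
Lay half-open arcs of lengths $f(u_1),\ldots,f(u_5)$ end to end on a circle of circumference $60$.
The last arc stops where the first starts, so the arcs of any two adjacent vertices are consecutive and therefore disjoint.
The vertices whose arcs contain a uniformly random point form an $f$-coloring, a contradiction.

Since $5$-cycles have no chords, $G$ therefore has a vertex outside any given $5$-cycle $K$.
If the $3$-vertices of $K$ formed a clique, then this clique would separate the rest of $K$ from $G-V(K)$, contrary to Lemma \ref{clique cut}.
\end{pf}

Call a $2$-vertex {\it bound} if it lies on a $5$-cycle, and {\it free} otherwise.
A cycle through a $2$-vertex contains both of its neighbors, so no free vertex is adjacent to a bound one.
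A {\it thread} is a component of the subgraph induced by the bound vertices.
By Lemma \ref{five cycles}, a thread $P$ has one or two vertices, and it has exactly two neighbors, both of which are $3$-vertices.
We call them the {\it anchors} of $P$.
Any cycle that meets $P$ contains $P$ and its anchors.

\section{Averaging over neighborhoods}

In this section we prove Lemma \ref{girth five}.
Let $g(u)=21$ for $3$-vertices and $g(u)=25$ for $2$-vertices.
Since $G$ is $2$-connected, (A2) gives $f \leq g$.
We obtain a contradiction by constructing a $g$-coloring.

Let $G^+$ be obtained from $G$ by attaching a new leaf to each free vertex.
It is subcubic and has girth at least five.
For $v \in V(G^+)$, let $H_v$ be obtained from $G$ by deleting the vertices that are equal or adjacent to $v$ in $G^+$.
So $H_v$ has fewer vertices than $G$.
A vertex of $H_v$ is {\it touched} (by $v$) if its distance from $v$ in $G^+$ is two.
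By the girth condition, a touched vertex has exactly one neighbor in $G-V(H_v)$, while an untouched vertex has none.
In particular, the leaves of $H_v$ are the touched $2$-vertices.

Define a demand $g_v$ on $H_v$ by the following rules.
\begin{enumerate}
	\item[(R1)] An untouched $3$-vertex gets $21$.
	A touched $3$-vertex gets $25+4m$, where $m \in \{0,1,2\}$ is the number of leaves of $H_v$ adjacent to it.
	\item[(R2)] An untouched $2$-vertex gets $25$, with one exception.
	A thread that lies on a $5$-cycle of $H_v$ pays a {\it fine} of $1$ if exactly one of its anchors is touched, and of $5$ if both are.
	The fine is subtracted in equal shares from the vertices of the thread.
	\item[(R3)] A leaf of $H_v$ whose neighbor in $H_v$ is $w$ gets $30$ if $w$ is also a leaf, and $60-g_v(w)$ otherwise.
\end{enumerate}

\noindent{\bf Claim 1:} The demand $g_v$ is admissible on $H_v$.

\noindent{\bf Proof of Claim 1:}
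Edges incident with leaves satisfy (A1) by (R3).
On any other edge, both ends get at most $29$, since a touched $3$-vertex with $m=2$ is adjacent only to leaves.
A touched $3$-vertex on a cycle of $H_v$ has $m=0$, and (A2) follows.

Let $K$ be a $5$-cycle of $H_v$.
Each of its vertices gets at most $25$.
Suppose that $K$ consists of $3$-vertices.
By the girth condition, each neighbor of $v$ has at most one neighbor on $K$.
So at most three vertices of $K$ are touched, and the sum over $K$ is at most $3 \cdot 25+2 \cdot 21=117$.
Otherwise $K$ contains a thread and its anchors.
According as none, one or both of these anchors are touched, the sum is at most $117$, $121-1$ or $125-5$.
This proves (A3).
$\Box$

\medskip

By the minimality of $G$, each $H_v$ has a $g_v$-coloring $I_v$.
Choose $v \in V(G^+)$ uniformly at random, and let $I=I_v \cup (\{v\} \cap V(G))$.
This set is independent in $G$.
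Extend $g_v$ by setting $g_v(v)=60$, and $g_v(u)=0$ for the neighbors $u$ of $v$.
Then $I$ is a $g$-coloring provided that every $u \in V(G)$ satisfies
\begin{equation} \label{balance}
\sum_{v \in V(G^+)} \bigl(g_v(u)-g(u)\bigr) \geq 0.
\end{equation}
The terms in which $v$ is $u$ or a neighbor of $u$ sum to
$$\begin{array}{ll}
60-4 \cdot 21=-24 & \mbox{if $u$ is a $3$-vertex,} \\
60-4 \cdot 25=-40 & \mbox{if $u$ is free,} \\
60-3 \cdot 25=-15 & \mbox{if $u$ is bound.}
\end{array}$$
When $v$ touches $u$, we call $g_v(u)-g(u)$ the {\it gain} of $u$ from $v$.
All remaining terms are zero, except for the shares of fines paid by bound vertices.

\medskip

\noindent{\bf Claim 2:} Inequality (\ref{balance}) holds if $u$ is a $3$-vertex.

\noindent{\bf Proof of Claim 2:}
Let $k$ be the number of bound neighbors of $u$.
The other neighbors of $u$ have degree three in $G^+$, so $u$ is touched by exactly $6-k$ vertices.
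Each of them gives a gain of $4+4m$, with $m$ as in (R1).
Every bound neighbor $a$ of $u$ lies on a $5$-cycle $uayzb$.
Here $z$ touches both $u$ and $a$, so $a$ is counted in $m$ for $v=z$.
Hence the gains total at least $4(6-k)+4k=24$.
$\Box$

\medskip

\noindent{\bf Claim 3:} Inequality (\ref{balance}) holds if $u$ is free.

\noindent{\bf Proof of Claim 3:}
Both neighbors of $u$ in $G$ have degree three in $G^+$, so $u$ is touched by four vertices $v$.
For each of them, the neighbor $w$ of $u$ in $H_v$ is untouched, since otherwise $u$, $w$ and $v$ would lie on a $5$-cycle.
So $g_v(u)=60-g_v(w) \geq 35$, and the gains total at least $40$.
$\Box$

\medskip

It remains to consider a bound vertex $a$.
Let $P$ be its thread, let $x$ and $y$ be the anchors of $P$, and let $K$ be a $5$-cycle containing $P$.
We may write $K=xayzb$ if $P$ has one vertex, and $K=xaa'yz$ if it has two.
Let $x'$ and $y'$ be the neighbors of $x$ and $y$ outside $K$, respectively.

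Since $G$ has no $4$-cycle, $x'$ is not adjacent to $z$ and $y'$ is not adjacent to $b$ in the first case, and $z$ is the only common neighbor of $x$ and $y$ in the second.
So $K$ is the only $5$-cycle containing $P$, unless $P$ has one vertex and $x'y' \in E(G)$.
In that event there is exactly one more, namely $K'=xayy'x'$.

\medskip

\noindent{\bf Claim 4:} Summed over all $v$, the fines of $P$ are at most $10$ if $x'y' \notin E(G)$, and at most $4$ if $x'y' \in E(G)$.

\noindent{\bf Proof of Claim 4:}
Consider the vertices $v$ for which $H_v$ contains $K$.
If such a vertex touches $x$, then it is a neighbor of $x'$ other than $x$.
So at most two of them touch $x$, and likewise at most two touch $y$.
A fine is at most $5/2$ per touched anchor, and the first bound follows.

Now let $x'y' \in E(G)$.
The vertices under consideration exclude $x'$ and $y'$, so at most one touches $x$ and at most one touches $y$.
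None touches both, as it would form a triangle with $x'$ and $y'$.
Thus $K$ causes fines of at most $2$ in all.
The same holds for $K'$, if it exists, with the edge $bz$ in place of $x'y'$.
$\Box$

\medskip

\noindent{\bf Claim 5:} Inequality (\ref{balance}) holds for $u=a$.

\noindent{\bf Proof of Claim 5:}
We must show that the gains of $a$, less its share of the fines, total at least $15$.
Let $v$ touch $a$, and let $w$ be the neighbor of $a$ in $H_v$.
By (R1)--(R3), the gain of $a$ from $v$ is
\begin{itemize}
	\item $14$ if $w$ is an untouched $3$-vertex;
	\item at least $10$ if $w$ is an untouched $2$-vertex;
	\item $5$ if $w$ is a touched $2$-vertex;
	\item $6$ if $w$ is a touched $3$-vertex, unless the other neighbor of $w$ in $H_v$ is also a leaf, in which case it is $2$.
\end{itemize}

\noindent{\bf Case 1:} $K=xayzb$.
The vertex $a$ is touched by $z$ and $y'$, for which $w=x$, and symmetrically by $b$ and $x'$, for which $w=y$.

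If $x'y' \notin E(G)$, then $y'$ does not touch $x$.
So the gain from $y'$ is $14$, and the gain from $z$ is at least $2$.
By symmetry and Claim 4, the total is at least $2(14+2)-10=22$.

If $x'y' \in E(G)$, then $z$ and $y'$ both touch $x$.
The other neighbor of $x$ in $H_z$ is $x'$, and it is not a leaf because it is adjacent to $y'$, which lies in $H_z$.
Similarly, the other neighbor of $x$ in $H_{y'}$ is $b$, and it is adjacent to $z$, which lies in $H_{y'}$.
So both gains are $6$.
By symmetry and Claim 4, the total is at least $4 \cdot 6-4=20$.

\smallskip

\noindent{\bf Case 2:} $K=xaa'yz$.
The vertex $a$ pays half of each fine, and it is touched by $z$, $x'$ and $y$.
For $v=z$, the vertex $w=a'$ is touched, so the gain is $5$.
For $v=x'$, the vertex $w=a'$ is untouched because $x'$ is not adjacent to $y$, so the gain is at least $10$.
For $v=y$, the vertex $w=x$ is touched, and its other neighbor in $H_y$ is $x'$.
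Since $x'$ is adjacent to neither $a'$ nor $z$, it is touched only if $x'y' \in E(G)$.
By Claim 4, the total is at least $5+10+6-5=16$ if $x'y' \notin E(G)$, and at least $5+10+2-2=15$ otherwise.
$\Box$

\medskip

By Claims 2, 3 and 5, the random set $I$ is a $g$-coloring, and hence an $f$-coloring, of $G$.
This contradiction proves Lemma \ref{girth five}.

\section{Concluding remarks}

None of the four values of $h_G$ in Theorem \ref{strong main} can be increased while the others are kept.
For degrees $0$, $1$ and $2$, this is shown by $K_1$, $K_2$ and $C_5$.
For degree $3$, take $K_4$ and subdivide each edge of a perfect matching twice.
The resulting graph has independence number $3$, and its demands sum to $4 \cdot 24+4 \cdot 21=3 \cdot 60$.
This graph and $C_5$ are the two ``dangerous'' graphs that need special treatment throughout \cite{dsv}.
Settling for $20/7$ is what allows Theorem \ref{strong main} to hold without exceptions.

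Our argument does not reach the optimal bound $14/5$.
It also gives no bound independent of $G$ on the integer $t$ in the $(20t:7t)$-coloring, because each inductive step averages over all vertices.
So it does not recover the supplementary result of \cite{l} that $(516:180)$-colorings always exist.
It would be interesting to know whether $t=1$ always suffices.

\begin{thebibliography}{99}

\bibitem{dlp} Z. Dvo\v{r}\'{a}k, B. Lidick\'{y} and L. Postle, $11/4$-colorability of subcubic triangle-free graphs, Advances in Combinatorics 2025:5; arXiv:2204.12683.

\bibitem{dsv} Z. Dvo\v{r}\'{a}k, J.-S. Sereni and J. Volec, Subcubic triangle-free graphs have fractional chromatic number at most $14/5$, J. London Math. Soc. 89 (2014), 641--662; arXiv:1301.5296.

\bibitem{f} S. Fajtlowicz, On the size of independent sets in graphs, Congr. Numer. 21 (1978), 269--274.

\bibitem{fkk} D. Ferguson, T. Kaiser and D. Kr\'{a}l', The fractional chromatic number of triangle-free subcubic graphs, European J. Combin. 35 (2014), 184--220.

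\bibitem{hz} H. Hatami and X. Zhu, The fractional chromatic number of graphs of maximum degree at most three, SIAM J. Discrete Math. 23 (2009), 1762--1775.

\bibitem{ht} C. C. Heckman and R. Thomas, A new proof of the independence ratio of triangle-free cubic graphs, Discrete Math. 233 (2001), 233--237.

\bibitem{kkv} F. Kardo\v{s}, D. Kr\'{a}l' and J. Volec, Fractional colorings of cubic graphs with large girth, SIAM J. Discrete Math. 25 (2011), 1454--1476; arXiv:1010.3415.

\bibitem{l} C.-H. Liu, An upper bound on the fractional chromatic number of triangle-free subcubic graphs, SIAM J. Discrete Math. 28 (2014), 1102--1136; arXiv:1211.4229.

\bibitem{lp} L. Lu and X. Peng, The fractional chromatic number of triangle-free graphs with $\Delta \leq 3$, Discrete Math. 312 (2012), 3502--3516; arXiv:1011.2500.

\bibitem{sh} J. B. Shearer, A note on the independence number of triangle-free graphs, Discrete Math. 46 (1983), 83--87.

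\bibitem{s} W. Staton, Some Ramsey-type numbers and the independence ratio, Trans. Amer. Math. Soc. 256 (1979), 353--370.

\end{thebibliography}

\end{document}
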